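\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathscr O}
\newcommand{\MM}{\mathscr M}
\newcommand{\TT}{\mathscr T}
\newcommand{\BB}{\mathscr B}
\newcommand{\VV}{\mathscr V}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\bA}{\mathbf A}
\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\ab}{\mathrm a}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
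\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Finite groups of bimeromorphic selfmaps]{Finite groups of bimeromorphic selfmaps of K\"ahler fourfolds and of K\"ahler manifolds of algebraic dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which compact K\"ahler manifolds of algebraic dimension at most one, in any dimension, have non-Jordan groups of bimeromorphic selfmaps. We also list all non-algebraic compact K\"ahler manifolds of dimension at most four with this property.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The group $\Bim(X)$ of bimeromorphic selfmaps of a compact complex manifold is often infinite-dimensional. Its finite subgroups nevertheless tend to behave like finite groups of matrices, in the following sense.

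\begin{definition}[\cite{Po11}]
A group is \emph{Jordan} if its finite subgroups contain abelian subgroups of uniformly bounded index. Asking these subgroups to be normal gives the same notion.
\end{definition}

The group $\Bim(X)$ is Jordan when $X$ is a rationally connected projective variety \cite{PS16,Bi21}. Zarhin \cite{Za14} used theta groups to show that it is not Jordan for the product of $\PP^1$ and an elliptic curve. This is the only exception among algebraic surfaces \cite{Po11}, and the exceptions among algebraic threefolds are listed in \cite{PS18}. In the non-algebraic case Prokhorov and Shramov found a necessary condition. Here $\ab(X)$ is the algebraic dimension.

\begin{theorem}[{\cite[Theorem~1.4]{PS20}}]\label{thm:PS}
If $X$ is a non-algebraic uniruled compact K\"ahler threefold and $\Bim(X)$ is not Jordan, then $X$ is bimeromorphic to a projectivized rank $2$ vector bundle over a two-dimensional torus $S$ with $\ab(S)=1$. When $\ab(X)=2$, the bundle can be taken trivial.
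\end{theorem}

Related work treats non-uniruled threefolds \cite{PS21,Go21}, as well as $\PP^1$-bundles and conic bundles over tori and other non-uniruled bases \cite{Za19,Sh19,BZ19,BZ21}. We allow rationally connected fibers of any dimension, and obtain conditions that are both necessary and sufficient. Let $A(X)$ be the largest quotient of the Albanese torus of $X$ that is an abelian variety.

\begin{theorem}\label{thm:main}
Let $X$ be a compact K\"ahler manifold. Suppose that either $\ab(X)\le 1$, or $X$ is non-algebraic and $\dim X\le 4$. Then $\Bim(X)$ is not Jordan if and only if both of the following conditions hold:
\begin{itemize}
\item[(A)] $X$ has a non-trivial meromorphic action of $\CC^*$;
\item[(B)] all translations of $A(X)$ by the points of some non-zero abelian subvariety are induced by elements of $\Bim(X)$.
\end{itemize}
\end{theorem}

In low dimension the answer is explicit.

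\begin{theorem}\label{thm:list}
Let $X$ be a non-algebraic compact K\"ahler manifold with $\dim X\le4$. Then $\Bim(X)$ is not Jordan if and only if $X$ is bimeromorphic to one of the following:
\begin{enumerate}
\item $\PP_S(\OO\oplus L)$, where $S$ is a two-dimensional torus with $\ab(S)=1$, and $L\in\Pic^0(S)$;
\item $\PP_S(\OO\oplus L)\times_S W$, where $S$ and $L$ are as in \textup{(1)}, and $W$ is a flat $\PP^1$-bundle over $S$;
\item $\PP_Y(\OO\oplus L)$, where $Y$ is a non-algebraic non-uniruled threefold with a holomorphic action of a complex torus $T_1$ that is non-trivial on $A(Y)$, and $t^*L\otimes L^{-1}$ comes from $\Pic^0(A(Y))$ for all $t\in T_1$.
\end{enumerate}
\end{theorem}

Over a two-dimensional base the problem becomes algebraic in every dimension.

\begin{theorem}\label{thm:surface}
Let $X$ be a non-algebraic compact K\"ahler manifold whose maximal rationally connected fibration has a two-dimensional base. Then $\Bim(X)$ is not Jordan if and only if $X$ is bimeromorphic to $(P\times_E\VV)/H$, where
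\begin{itemize}
\item $H$ is a commutative linear algebraic group, $P$ is a flat principal $H$-bundle over a two-dimensional torus $S$ with $\ab(S)=1$, and $E=A(S)$;
\item $\VV\to E$ is a projective variety with rationally connected general fiber and a fiberwise action of $H$, and the centralizer $\Bir(\VV)^H$ is not Jordan.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:list} addresses the questions of \cite[Remark~1.5]{PS20}. The bundle in Theorem~\ref{thm:PS} can always be taken decomposable. Algebraic dimension $1$ does occur: take $L$ non-torsion on the fibers of $S\to A(S)$. We do not know whether the criterion of Theorem~\ref{thm:main} holds for all compact K\"ahler manifolds. Our proof for $\ab(X)=1$ uses that the function field of a curve has cohomological dimension~$1$.
\end{remark}

Section~\ref{s:prelim} collects auxiliary facts, and Section~\ref{s:nonuniruled} deals with non-uniruled manifolds. In Section~\ref{s:MRC} we embed $X$ into a projective bundle preserved by most of $\Bim(X)$. In Section~\ref{s:orbits} we restrict this bundle to orbits of tori. Section~\ref{s:a1} treats the case $\ab(X)=1$, and Section~\ref{s:curves} treats fibrations into rational curves. In Section~\ref{s:surface} we consider fibrations over surfaces and finish the proofs.

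All manifolds are compact, connected, and bimeromorphic to K\"ahler manifolds. We write $\MM(X)$ for the field of meromorphic functions and $\alpha\colon X\to A(X)$ for the natural morphism. A \emph{meromorphic action} of $\CC^*$ is a homomorphism $\CC^*\to\Bim(X)$ given by a meromorphic map $\PP^1\times X\dashrightarrow X$. Projectivizations consist of lines. The words \emph{general}, \emph{very general} and \emph{constructible} refer to the analytic Zariski topology. Projections of constructible sets are constructible, and maps with constructible graphs are generically meromorphic, see \cite[\S2]{PiSc}.

\section{Preliminaries}\label{s:prelim}

In this section we gather facts about divisors, homogeneous bundles and finite groups.

Let $\Div(Y)\subset\Pic(Y)$ be the group of line bundles with a non-zero meromorphic section. If a complex torus $T$ acts on $Y$, then each line bundle $N$ gives a homomorphism
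\[
\phi_N\colon T\to\Pic^0(Y),\qquad t\mapsto t^*N\otimes N^{-1}.
\]
Call a subgroup $\Gamma\subset T$ \emph{thick} if every subgroup $\Gamma'\subset\Gamma$ with $\Gamma/\Gamma'$ finitely generated is Zariski dense in $T$. Examples are $T$ itself and its Zariski dense torsion subgroups.

\begin{lemma}\label{l:div}
\textup{(i)} The group $\Div(Y)/\alpha^*\Pic^0(A(Y))$ is finitely generated.

\textup{(ii)} If $\Gamma$ is thick and $\phi_N(\Gamma)\subset\Div(Y)$, then $\phi_N(T)\subset\alpha^*\Pic^0(A(Y))$.

\textup{(iii)} If $T$ acts trivially on $A(Y)$, then all divisors on $Y$ are $T$-invariant.
\end{lemma}

\begin{proof}
For (i) we may modify $Y$ so that its algebraic reduction $\beta\colon Y\to B$ is a morphism to a projective manifold. Only finitely many prime divisors dominate $B$ \cite{FF79}, and $\beta$ is smooth with connected fibers over a dense open set. Hence $\Div(Y)/\beta^*\Pic(B)$ is finitely generated. So is $\Pic(B)/\Pic^0(B)$, and $\beta^*\Pic^0(B)\subset\alpha^*\Pic^0(A(Y))$. This proves (i), and (ii) follows.

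If a prime divisor $D$ is not invariant, its pullback under a general orbit map $o\colon T\to Y$ is a non-zero effective divisor. Thus $o^*\circ\phi_{\OO(D)}\ne0$. By (ii), the map $\alpha\circ o$ is then non-constant. This proves (iii).
\end{proof}

A vector bundle on a torus $C=\CC^g/\Lambda$ is \emph{homogeneous} if it is isomorphic to all its translates. Call a representation of $\Lambda$ \emph{normalized} if it is a direct sum of representations $\chi\exp(\nu)$, where $\chi$ is a unitary character and $\nu$ is an antilinear map on $\CC^g$ whose values are commuting nilpotent matrices. Tensor operations preserve this class.

\begin{lemma}\label{l:hom}
Every homogeneous bundle is the flat bundle of a normalized representation. All holomorphic homomorphisms between such flat bundles are parallel.
\end{lemma}

\begin{proof}
Homogeneous bundles are flat \cite{Ma59,Mo59}. A representation of $\Lambda$ is a sum of representations $\chi\exp(\nu)$ with $\chi$ arbitrary and $\nu$ real linear. A change of trivialization by the exponential of a complex linear map makes $\chi$ unitary and $\nu$ antilinear.

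Let $s$ be a holomorphic section, so that $s(z+\lambda)=\chi(\lambda)e^{\nu(\lambda)}s(z)$. Then $u=e^{-\nu(z)}s$ is bounded. Hence $s$ has polynomial growth and is a polynomial. Now $u$ is a bounded polynomial in $z,\bar z$, so it is constant. Thus $s=e^{\nu(z)}u$ is both holomorphic and antiholomorphic, and is constant.
\end{proof}

We call the line bundles $\chi\in\Pic^0(C)$ the \emph{constituents} of the bundle, and the sum of the summands with a given $\chi$ its \emph{$\chi$-part}.

\begin{lemma}\label{l:lift}
Let a connected commutative Lie group $\Phi_0$ be a central subgroup of finite index $m$ in a group $\Phi$. Then some finite subgroup of $\Phi$ surjects onto $\Phi/\Phi_0$.
\end{lemma}

\begin{proof}
The class of the extension is killed by $m$. Since $\Phi_0$ is divisible, this class comes from $H^2(\Phi/\Phi_0,\Phi_0[m])$, and $\Phi_0[m]$ is finite.
\end{proof}

The next lemma is a version of a principle used in \cite{SV18}.

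\begin{lemma}\label{l:split}
Let $K\supset\CC$ be a field, and let $\bL\subset\GL_r$ be a $K$-subgroup defined by equations of degree at most $d$. If $z\in\bL(K)$ has finite order that is large in terms of $r$ and $d$, then $\bL$ contains a split torus $\Gm$ commuting with the centralizer of $z$. In particular, if $\bL(K)$ has unbounded finite subgroups, then $\bL$ contains $\Gm$.
\end{lemma}

\begin{proof}
The element $z$ is diagonalizable over $K$. Let $\mathbf D$ be the split torus acting by scalars on its eigenspaces. By independence of characters, $\bL\cap\mathbf D$ is defined in $\mathbf D$ by binomials of degree at most $d$. So it has a bounded number of components. It contains $z$, and hence has positive dimension. For the last assertion, recall that finite subgroups of $\GL_r(K)$ of bounded exponent have bounded order.
\end{proof}

The following construction is due to Zarhin \cite{Za14,Za19}.

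\begin{lemma}\label{l:theta}
Let $A'\subset A(X)$ be a non-zero abelian subvariety. Suppose that for infinitely many primes $p$ the group $\Bim(X)$ contains a central extension of a finite elementary abelian $p$-group $\Pi$ by a meromorphically acting $\CC^*$, which induces on $A(X)$ the group of translations $A'[p]$. Then $\Bim(X)$ is not Jordan.
\end{lemma}

\begin{proof}
It suffices to find finite non-abelian $p$-subgroups for infinitely many $p$. If the extension is non-abelian, lifts of order $p$ of generators of $\Pi$ generate one.

Otherwise the extension is $\CC^*\times\Pi$. Let $k=\MM(X)^{\CC^*}$. Letting $f\in k^*$ act by $x\mapsto f(x)\cdot x$, we get a homomorphism $k^*\rtimes\Pi\to\Bim(X)$ that is injective on $\CC^*$. Fix an ample line bundle $\Theta$ on $A(X)$. For large $p$ the theta group of $\Theta^p$ restricts to a non-abelian central extension of $A'[p]$ by $\CC^*$. The map $\alpha$ is constant on $\CC^*$-orbits, since they are rational. So a general rational section of $\Theta^p$ embeds the induced extension of $\Pi$ into $k^*\rtimes\Pi$, and we are back in the first case.
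\end{proof}

\section{Non-uniruled manifolds}\label{s:nonuniruled}

In this section we prove a K\"ahler counterpart of results from \cite{Ha88} and \cite{PS14}; compare also \cite{Go21}. We rely on Ou's theorem \cite{Ou25}: the canonical class of a non-uniruled compact K\"ahler manifold is pseudoeffective.

\begin{proposition}\label{p:base}
If $Y$ is not uniruled, then $\Bim(Y)$ has a normal subgroup $T$ with the following properties. It is a complex torus acting holomorphically on a smooth model of $Y$, the homomorphism $T\to\Alb(Y)$ has finite kernel, and $\Bim(Y)/T$ is countable with bounded finite subgroups.
\end{proposition}

\begin{proof}
Take $Y$ K\"ahler, with a K\"ahler class $\omega$. Let $N(\cdot)$ be the negative part of the divisorial Zariski decomposition, and let $D_i$ be the components of $N(K_Y)$. We use these properties from \cite[\S3]{Bo04}:
\begin{itemize}
\item $N$ is subadditive and vanishes on the closed cone of modified nef classes;
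\item $N(D)=D$ for every effective real combination $D$ of the $D_i$;
\item for a big class, $N$ is given by the minimal generic Lelong numbers of its positive currents, and $N(\beta)=\lim_{\varepsilon\to0^+} N(\beta+\varepsilon\beta')$ for any big $\beta'$.
\end{itemize}
If $\mu\colon Y'\to Y$ is a K\"ahler modification, the positive currents in $K_{Y'}+\varepsilon\mu^*\omega$ are the pullbacks of those in $K_Y+\varepsilon\omega$ plus the ramification divisor. So the components of $N(K_{Y'})$ are the exceptional divisors and the proper transforms of the $D_i$. Thus $H^2(Y,\QQ)/\langle D_i\rangle$ is a bimeromorphic invariant, and $\Bim(Y)$ acts on it. Let $\Phi$ be the kernel. The group $\Bim(Y)/\Phi$ is countable, and has bounded finite subgroups by Minkowski's theorem.

For $f\in\Phi$ the class $f^*\omega$ is modified nef, and $f^*\omega-\omega$ lies in the real span of the $D_i$. If these classes were unbounded, a normalized limit would be a non-zero modified nef class $\delta=\delta_+-\delta_-$, where $\delta_\pm$ are effective combinations of the $D_i$ without common components. Then $\delta_+=N(\delta_+)\le N(\delta)+N(\delta_-)=\delta_-$. Hence $\delta=-\delta_-$, which is impossible.

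So the classes $f^*\omega$ are bounded. By the Khovanskii--Teissier inequalities the graphs of the elements of $\Phi$ have bounded volume, and lie in finitely many compact components of the cycle space of $Y\times Y$. An irreducible reduced cycle is such a graph if and only if its cohomology class satisfies certain conditions. Therefore $\Phi$ is a constructible group. By \cite[Theorem~1.2 and \S2]{PiSc}, its identity component $T$ has finite index and is meromorphically an extension of a torus by a connected linear algebraic group. The latter is trivial, since otherwise the orbits of $\Ga$ or $\Gm$ would make $Y$ uniruled.

Send a general $y\in Y$ to the graph of the map $t\mapsto t(y)$, viewed as a cycle in $T\times Y$. This map is bimeromorphic onto its image. It is equivariant for the holomorphic action of $T$ on cycles by inverse translations of the first factor. A functorial resolution of the image is the required model. Finally, the kernel of $\Aut^0(Y)\to\Alb(Y)$ is linear algebraic \cite{Fu78}, so it meets $T$ in a finite group.
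\end{proof}

\section{Maximal rationally connected fibration}\label{s:MRC}

In this section we attach to $X$ a vector bundle that is invariant under most of $\Bim(X)$.

From now on $\tau\colon X\dashrightarrow Y$ is the maximal rationally connected fibration. It is $\Bim(X)$-equivariant, $Y$ is not uniruled (see \cite[\S3]{PS20}), and $A(X)=A(Y)$. We choose $Y$ and $T$ as in Proposition~\ref{p:base}, and denote by $\Bim(X)_\tau$ the kernel of $\Bim(X)\to\Bim(Y)$.

By \emph{meromorphic bundles} on $Y$ we mean coherent sheaves tensored with the sheaf of meromorphic functions. They form a rigid abelian tensor category over $\MM(Y)$ that does not depend on the model of $Y$. Any stalk is a fiber functor, so this category is Tannakian. We write $\approx$ for isomorphism in it, and represent its objects by reflexive sheaves. Objects of rank one are classified by $\Pic(Y)/\Div(Y)$.

Let $\tau_k\colon X_k\to Y$ be a smooth model of the $k$-th fiber power of $\tau$. Let $\TT$ be the category of meromorphic bundles that become trivial on some $X_k$. It is closed under sums, tensor products, duals and subquotients, and it is preserved by $\Bim(X)$.

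A smooth K\"ahler model of $\tau$ is a projective morphism \cite[Theorem~1.2 and its proof]{CH24}. So $X$ is bimeromorphic over $Y$ to a subvariety of $\PP(U)$, for a meromorphic bundle $U$ of some rank $r$, such that the general fiber is smooth and spans $\PP^{r-1}$.

\begin{lemma}\label{l:gen}
The Tannakian category $\TT$ is generated by $\End U$.
\end{lemma}

\begin{proof}
Any $r+1$ general points of a general fiber form a projective frame. So $\End U$ is trivial on $X_{r+1}$.

Conversely, an object that is trivial on $X_k$ embeds into a sum of copies of $\tau_{k*}\OO(D)$ for some effective divisor $D$ on $X_k$. For $m\gg0$ put $\mathscr L=\OO(m,\dots,m)$. Then $R=\tau_{k*}\mathscr L$ is a quotient of $(\Sym^mU^\vee)^{\otimes k}$, and its subobject $I=\tau_{k*}\mathscr L(-D)$ is non-zero. Multiplication embeds $\tau_{k*}\OO(D)$ into $I^\vee\otimes R$, which is a subquotient of $(\End U)^{\otimes mk}$.
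\end{proof}

\begin{lemma}\label{l:K0}
The Grothendieck ring $K_0(\TT)$ is finitely generated, and the spaces $\Ext^1$ in $\TT$ are finite-dimensional over $\MM(Y)$.
\end{lemma}

\begin{proof}
Since $\TT$ has a tensor generator, after a finite extension of scalars it becomes the category of representations of a linear algebraic group $H\subset\GL_n$, with $\End U$ as the standard representation \cite[6.20]{De90}, \cite[\S3]{DM82}. A finite extension of scalars followed by restriction replaces an object by a sum of its copies. Hence $K_0(\TT)$ embeds into the representation ring $R(H)$ over the algebraic closure, and the spaces $\Ext^1$ embed into those of $H$ over a finite extension. The latter are finite-dimensional in characteristic zero.

The algebraic closure of $\MM(Y)$ is abstractly isomorphic to $\CC$. Passing to maximal compact subgroups, we see from \cite[Proposition~3.2]{Seg68} that $R(H)$ is a finite module over the finitely generated ring $R(\GL_n)$. The image of $R(\GL_n)$ is generated by the exterior powers of $\End U$ and their duals, so it lies in $K_0(\TT)$. Thus $K_0(\TT)$ is also finite over $R(\GL_n)$.
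\end{proof}

Let $\BB\subset\Bim(X)$ be the normal subgroup of maps that induce an element of $T$ on $Y$ and act trivially on $K_0(\TT)$. Let $\Gamma_X\subset T$ be its image.

\begin{proposition}\label{p:V}
The group $\Bim(X)/\BB$ is countable and has bounded finite subgroups. There is $V\in\TT$ such that $X$ is bimeromorphic over $Y$ to a subvariety of $\PP(V)$, and $t^*V\approx V$ for all $t\in\Gamma_X$. Moreover, $t^*N\approx N$ for all $t\in\Gamma_X$ and all $N\in\TT$ of rank one.
\end{proposition}

\begin{proof}
The automorphism group of a finitely generated ring that is flat over $\ZZ$ is countable, and is virtually torsion-free by \cite{BL83}. With Proposition~\ref{p:base}, this gives the first assertion. The group $\Gamma_X$ fixes the isomorphism class of every simple object of $\TT$, which gives the last one.

Put $V_0=\bigwedge^r\End U$. The map $\ell\mapsto\bigwedge^r(\ell\otimes U^\vee)$ embeds $\PP(U)$ into $\PP(V_0)$. Let $\mathscr A\subset\TT$ consist of the objects whose simple subquotients occur in $V_0$ and whose socle filtration is no longer than that of $V_0$. This abelian subcategory is $\Gamma_X$-invariant.

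Let $M_1\subset M_2\subset\dots$ be the socle filtration of $M\in\mathscr A$. For a simple object $Q$ and $i\ge1$, the space $\Hom(Q,M/M_i)$ embeds into $\Ext^1(Q,M_i)$. So by Lemma~\ref{l:K0} the length of $M$ is bounded in terms of that of $M_1$. Hence $V_0$ has a maximal essential extension $V$ in $\mathscr A$. It is the injective hull in $\mathscr A$ of the socle of $V_0$. Since injective hulls are unique, $t^*V\approx V$.
\end{proof}

\section{Orbits of tori}\label{s:orbits}

In this section we show that each side of the equivalence in Theorem~\ref{thm:main} implies the same intermediate condition.

For a subtorus $C\subset T$ and a sheaf $M$ on $Y$, let $M^y$ be the pullback of $M$ under the orbit map $C\to Y$ of a point $y$. If $C$ acts trivially on $A(Y)$, then by Lemma~\ref{l:div}(iii) any given proper analytic subset of $Y$ meets a general $C$-orbit in codimension at least $2$.

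\begin{lemma}\label{l:orbit}
Let $C\subset T_1\subset T$ be subtori, with $C$ acting trivially on $A(Y)$. Let $M$ be a reflexive sheaf such that $t^*M\approx M$ for all $t$ in a Zariski dense subgroup $\Gamma\subset T_1$. Then for general $(t,y)\in T_1\times Y$ the sheaf $M^y$ is a homogeneous vector bundle, and $M^{ty}\cong M^y$.
\end{lemma}

\begin{proof}
A meromorphic isomorphism of reflexive sheaves is an isomorphism outside a divisor, and divisors are $C$-invariant. So the components $\Sigma$ of the non-locally-free locus of $M$ with $C\Sigma=Y$ lie in no divisor, and are permuted by $\Gamma$. Their union is then $T_1$-invariant, which forces it to be empty. Thus $M^y$ is a vector bundle for general $y$.

The set of $(t,y)$ such that $M^{ty}$ and $M^y$ are isomorphic vector bundles is constructible, by Grauert's base change theorem. It contains a dense open subset of $\{t\}\times Y$ for each $t\in\Gamma$, and hence a dense open subset of $T_1\times Y$. For general $(t,y)$ and general $c\in C$ we get $c^*M^{ty}=M^{cty}\cong M^y\cong M^{ty}$. So this bundle is homogeneous.
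\end{proof}

\begin{definition}
We call $X$ \emph{admissible} if $\Bim(X)_\tau$ has unbounded finite subgroups, and $\Gamma_X$ contains a thick subgroup $\Gamma$ of a subtorus $T_1\subset T$ that acts non-trivially on $A(Y)$.
\end{definition}

\begin{proposition}\label{p:adm}
If \textup{(A)} and \textup{(B)} hold, or if $\Bim(X)$ is not Jordan, then $X$ is admissible.
\end{proposition}

\begin{proof}
Assume (A) and (B). The orbits of $\CC^*$ are rational, so $\CC^*$ acts through $\Bim(X)_\tau$. By Proposition~\ref{p:V}, the group $\Gamma_X$ induces uncountably many translations of $A(Y)$. Among the subgroups $\Gamma\subset\Gamma_X$ with finitely generated quotient, choose one with minimal Zariski closure $T_1$. Then $T_1$ is connected, $\Gamma$ is thick in it, and $\Gamma$ still induces uncountably many translations.

Now assume that $\Bim(X)$ is not Jordan. By Proposition~\ref{p:V} there are finite groups $G_n\subset\BB$ in which the minimal index of an abelian subgroup tends to infinity. Let $\Gamma\subset T$ be generated by their images. Passing to subgroups of bounded index, we may assume that the Zariski closure $T_1$ of $\Gamma$ is connected. Then $\Gamma$ is thick.

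If the groups $G_n\cap\Bim(X)_\tau$ had bounded order, then $G_n$ would have boundedly many generators, each with boundedly many conjugates. Its center would have bounded index, which is not the case. It remains to exclude the possibility that $T_1$ acts trivially on $A(Y)$. Suppose that it does, and put $C=T_1=\CC^g/\Lambda$.

Choose $y$ very general. By Lemmas~\ref{l:orbit} and~\ref{l:hom}, the bundle $V^y$ is given by a normalized representation. Let $h\in G_n$ induce $t\in C$. Over a dense open subset of $Y$, the graph of $h$ is cut out in $\PP(V)\times_Y\PP(t^*V)$ by a subobject
\[
I\subset\Sym^mV^\vee\otimes\Sym^mt^*V^\vee .
\]
The object $\det I$ lies in $\TT$, so $(\det I)^y$ is homogeneous by Proposition~\ref{p:V} and Lemma~\ref{l:orbit}. On $C$ the Pl\"ucker map of $I$ is holomorphic outside codimension $2$, and thus everywhere. By Lemma~\ref{l:hom} it is parallel, so $I$ restricts to a parallel subbundle.

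Use the flat trivialization of $V^y$ over $\CC^g$. The case $h=1$ shows that the pullback of $X$ is generically $\CC^g\times F$, where $F$ is a rationally connected projective variety. For any $h$ and any lift $v\in\CC^g$ of $t$, the induced map has the form $(z,x)\mapsto(z+v,\psi(x))$ with $\psi\in\Bir(F)$. Since $y$ is very general, this embeds the central extension $\widetilde G_n=G_n\times_C\CC^g$ of $G_n$ by $\Lambda$ into $\CC^g\times\Bir(F)$.

The lattice $\Lambda$ acts on $F$ by projective transformations. Let $H^0$ be the identity component of the Zariski closure of its image. The image $\Psi_n$ of $\widetilde G_n$ in $\Bir(F)$ centralizes $H^0$, and $H^0$ has finite index in $\Psi_nH^0$. By Lemma~\ref{l:lift}, the group $\Psi_nH^0$ is generated by $H^0$ and a finite subgroup. As $\Bir(F)$ is Jordan \cite{PS16,Bi21}, the groups $\Psi_nH^0$ have abelian subgroups of bounded index. The same then holds for $\widetilde G_n$ and $G_n$, a contradiction.
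\end{proof}

The next lemma lets us pass to algebraic varieties. Its idea goes back to Fujiki's study of algebraic reductions \cite{Fu83}. Suppose that $X\subset\PP(V')$, where $V'$ has rank $r$. Let $\bG\subset\GL_r$ be an algebraic subgroup. Let $P$ be an irreducible subvariety of the compactified frame bundle of $V'$ that is generically a principal $\bG$-bundle over $Y$, and let $Z$ be its algebraic reduction.

\begin{lemma}\label{l:alg}
There is a $\bG$-invariant subvariety $\VV\subset Z\times\PP^{r-1}$ such that $X$ is bimeromorphic over $Y$ to $(P\times_Z\VV)/\bG$. Let $\gamma$ be an automorphism of $P$ that commutes with $\bG$ and covers $t\in T$. Then the elements of $\Bim(X)$ covering $t$ correspond bijectively to the $\bG$-equivariant birational selfmaps of $\VV$ covering the action of $\gamma$ on $Z$. This correspondence respects composition.
\end{lemma}

\begin{proof}
A general frame $p\in P$ over $y$ turns the fiber $X_y$ into a subvariety of $\PP^{r-1}$. This gives a meromorphic map from $P$ to a Chow variety. The latter is projective, so the map factors through $Z$ and defines $\VV$. If $h\in\Bim(X)$ covers $t$, apply the same argument to the graphs of the maps $\gamma(p)^{-1}\circ h\circ p$ in $\PP^{r-1}\times\PP^{r-1}$. Conversely, $\gamma$ and an equivariant selfmap of $\VV$ give a selfmap of $P\times_Z\VV$, which descends to $X$.
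\end{proof}

\section{Case $\ab(X)=1$}\label{s:a1}

In this section $X$ is admissible and $\ab(X)\le1$.

The image of $Y$ in $A(Y)$ generates $A(Y)$, has dimension at most $1$, and is invariant under a positive-dimensional group of translations. So $A(Y)$ is an elliptic curve $E$, and $\ab(X)=\ab(Y)=1$. The torus $T_1$ acts transitively on the curve in the Stein factorization of $\alpha$. That curve is therefore elliptic, and equals $E$. Thus $\MM(X)=\MM(Y)$ is the field $K=\CC(E)$.

\begin{lemma}\label{l:equiv}
The meromorphic bundle $V$ embeds into a coherent sheaf $V'$ on which the universal cover $\CC^g$ of $T_1$ acts holomorphically, compatibly with its action on $Y$.
\end{lemma}

\begin{proof}
Let $C$ be the identity component of the kernel of $T_1\to E$. Lemma~\ref{l:orbit} applies to $M=V^\vee$. We first show that the constituents of $M^y$ do not depend on the general point $y$.

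Consider the constructible set of pairs $(y,\chi)\in Y\times\Pic^0(C)$ with $\Hom(\chi,M^y)\ne0$. Take a component of its closure that dominates $Y$. It is generically finite over $Y$, and is $T_1$-invariant by Lemma~\ref{l:orbit}. Let $\widetilde Y$ be an equivariant resolution. As above, $\widetilde E=A(\widetilde Y)$ is an elliptic curve on which $T_1$ acts transitively. It is isogenous to $E$, so $C$ acts on it trivially.

The $\chi$-part of $M^y$ depends constructibly on $(y,\chi)$, and so defines a meromorphic subbundle of the pullback of $M$ to $\widetilde Y$. Let $s$ be its rank and $N$ its determinant. Any isomorphism $t^*M\approx M$ is holomorphic along a general $C$-orbit and preserves $\chi$-parts. So $t^*N\approx N$ for $t\in\Gamma$, and $\phi_N(T_1)\subset\Pic^0(\widetilde E)$ by Lemma~\ref{l:div}(ii).

Let $o\colon T_1\to\widetilde Y$ be an orbit map. The homomorphism $o^*\circ\phi_N=\phi_{o^*N}$ is self-dual, and its values are trivial on $C$. Hence it vanishes on $C$. Since $o^*$ has finite kernel on $\Pic^0(\widetilde E)$, we get $\phi_N(C)=0$. By the seesaw principle, the pullback of $N$ to $C$ is the same for all orbits. For a general $(y,\chi)$ this pullback is $\chi^s$. Thus $\chi$ is constant on $\widetilde Y$, as claimed.

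A normalized representation of bounded rank with a given character is a module over a fixed truncated polynomial ring. So there is one homogeneous bundle on $C$ such that every general $M^y$ is a quotient of a sum of its copies. The map $C\to\Alb(Y)$ has finite kernel. Extending $\chi$ and $\nu$, we see that this bundle comes from a flat bundle on $\Alb(Y)$. Let $Q$ be the pullback of the latter to $Y$; the group $\CC^g$ acts on $Q$.

Let $\Theta$ be the pullback to $Y$ of an ample line bundle on $E$. Let $m,q\colon T_1\times Y\to Y$ be the action and the projection, and put
\[
\mathscr F=q_*m^*(Q^\vee\otimes M\otimes\Theta^k).
\]
The antidiagonal action of $T_1$ on $T_1\times Y$ preserves $m$, so $\mathscr F$ is $T_1$-equivariant. Fix a very general $y$. Restrict $m^*(Q^\vee\otimes M\otimes\Theta^k)$ to $T_1\times\{y\}$ and push it forward to the curve $T_1/C$. The result is globally generated for $k\gg0$. Hence the evaluation map $q^*\mathscr F\otimes m^*Q\to m^*(M\otimes\Theta^k)$ is surjective at some point. By equivariance it is surjective at a point of $\{0\}\times Y$. Since $\Theta\approx\OO$, we may take $V'=(\mathscr F\otimes Q)^\vee$.
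\end{proof}

We need two theorems about the function field $K'$ of a complex curve, see \cite[III.2.3 and III.2.4]{Se97}. By Steinberg's theorem, torsors under connected linear $K'$-groups are trivial. By Springer's theorem, $K'$-torsors lift along every surjective homomorphism of algebraic groups.

\begin{proposition}\label{p:a1}
If $X$ is admissible and $\ab(X)\le1$, then \textup{(A)} and \textup{(B)} hold, and $\Bim(X)$ is not Jordan.
\end{proposition}

\begin{proof}
\emph{Step 1. Algebraization.} Let $P$ be an equivariant smooth compactification of the frame bundle of $V'$, and let $\bG=\GL_r$. The group $\Aut^0(P)$ is meromorphic \cite{Fu78}. Let $\widehat T$ be the Zariski closure of the image of $\CC^g$ in it. This connected commutative group commutes with $\bG$ and surjects onto $T_1$.

The graphs of the birational maps of $Z$ induced by $\widehat T$ form a constructible family. By Weil's theorem on rational actions, they form a connected commutative algebraic group $\bA$, and we may assume that $\bG\times\bA$ acts regularly on $Z$. Let $\bA_0$ be the kernel of the surjection $\bA\to E$.

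Take $\VV$ from Lemma~\ref{l:alg}. Call $a\in\bA$ \emph{liftable} if it is covered by a $\bG$-equivariant birational selfmap of $\VV$. The preimage of $\Gamma$ in $\widehat T$ gives a Zariski dense subgroup of liftable elements. We have $\CC(\VV)^{\bG}\subset\MM(X)=K$. So by Rosenlicht's theorem we may shrink $\VV$ until its non-empty fibers $\VV_e$, $e\in E$, are single $\bG$-orbits.

\emph{Step 2. A torsor.} Fix a very general point $e_0\in E$. Let $I$ be the set of pairs $(a,\psi)$, where $a\in\bA$ and $\psi\colon\VV_{e_0}\to\VV_{ae_0}$ is a $\bG$-isomorphism covering $a$. Such a $\psi$ is determined by the image of one point, so $I$ is constructible. The pairs with $a\in\bA_0$ form an algebraic group $\bM$. It acts simply transitively on the non-empty fibers of the map $I\to E$, $(a,\psi)\mapsto ae_0$. The kernel $\bL$ of $\bM\to\bA_0$ is linear.

By the choice of $e_0$, the image of $I$ in $\bA$ contains a countable Zariski dense set of liftable elements. So it contains a dense open set, and $\bM\to\bA_0$ is surjective. Over $K$ we obtain an $\bM$-torsor $I$, with $I/\bL$ the generic fiber of $\bA\to E$, and $\VV=I\times^{\bM}\VV_{e_0}$. The lifts of $a\in\bA$ correspond to the $\bM$-equivariant birational selfmaps of $I$ covering the translation by $a$.

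In particular, $\Bim(X)_\tau=\bL_I(K)$, where $\bL_I$ is the twist of $\bL$ by $I$. By Lemma~\ref{l:split}, the group $\bL_I$ contains $\Gm$. This proves (A).

\emph{Step 3. Translations.} Let $J\to\bA$ be the normalization of $\bA$ in $I/\bL^0$. The branch locus of this finite cover is invariant under liftable elements, so it is empty. Hence the translations lift to an action on $J$ of a connected isogenous cover $\widetilde\bA$ of $\bA$. This action commutes with $\bM/\bL^0$, because the commutators form a connected family of deck transformations.

The lifts to $I$ of the action of a given element of $\widetilde\bA$ form a $K$-torsor under a twist of $\bL^0$. By Steinberg's theorem a lift exists. Thus all of $\bA$ is liftable, and Lemma~\ref{l:alg} gives (B).

\emph{Step 4. Finite groups.} Choose a Borel subgroup $\mathbf B\subset\bL^0$ and a maximal torus $\mathbf S\subset\mathbf B$. Let $\bM'\subset\bM$ be the normalizer of this pair. All such pairs are conjugate, so $\bM'\to\bM/\bL^0$ is surjective.

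Let $p$ be a prime that divides neither the degree of $\widetilde\bA\to\bA$, nor the numbers of components of $\bM'$ and of the kernel of $\widehat T\to E$. Then some subgroup $\Pi\subset\widehat T$ maps isomorphically onto $E[p]$, and its image in $\bA$ lifts to $\widetilde\bA$. The quotient $J/\Pi$ is an $\bM/\bL^0$-torsor over $K'=K^\Pi$. By Springer's theorem it lifts to an $\bM'$-torsor $I'$ over $K'$. By Steinberg's theorem the identity of $J$ lifts to an isomorphism $I\cong I'_K\times^{\bM'}\bM$. So $\Pi=\operatorname{Gal}(K/K')$ acts on $I$ and on $\VV$, and by Lemma~\ref{l:alg} it acts on $X$.

The $K$-group $\bL_I^0$ contains $\Gm$ and has the Borel subgroup $\mathbf B_{I'}$. So the maximal torus $\mathbf S_{I'}$ has a non-zero cocharacter over $K$, which we take primitive. The absolute Galois group of $K'$ acts on cocharacters through the component group of $\bM'$, whose order is prime to $[K:K']=p^2$. Hence this cocharacter is defined over $K'$. It gives an action of $\CC^*$ on $X$ that commutes with $\Pi$, and Lemma~\ref{l:theta} finishes the proof.
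\end{proof}

\section{Fibrations into rational curves}\label{s:curves}

In this section the fibers of $\tau$ have dimension $1$.

\begin{proposition}\label{p:curves}
If $X$ is admissible, then it is bimeromorphic to $\PP_Y(\OO\oplus L)$, where $\phi_L(T_1)\subset\alpha^*\Pic^0(A(Y))$ for a torus $T_1$ acting non-trivially on $A(Y)$. Every manifold of this form satisfies \textup{(A)} and \textup{(B)}, and its group of bimeromorphic selfmaps is not Jordan.
\end{proposition}

\begin{proof}
Finite subgroups of $\Bim(X)_\tau$ embed into $\PGL_2(\CC)$, so there is an element of finite order greater than $2$. Its two fixed points on a general fiber have different multipliers, and thus give two meromorphic sections (cf.\ \cite{Sh19}). So $X$ is bimeromorphic to some $\PP_Y(\OO\oplus L)$. The bundle $L$ becomes meromorphically trivial on $X$, so $L\in\TT$. Proposition~\ref{p:V} and Lemma~\ref{l:div}(ii) give the first assertion.

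Conditions (A) and (B) are clear for a manifold of this form. Put $A=A(Y)$, and let $\iota\colon A'\hookrightarrow A$ be the image of the homomorphism $a\colon T_1\to A$. View $\phi_L$ as a homomorphism $b\colon T_1\to A^\vee$. Apply Poincar\'e reducibility to the image of $(a,b)$ in $A\times A^\vee$. This gives a subtorus $T_2\subset T_1$ with $a(T_2)=A'$ on which $b=\psi a$ for some $\psi\in\Hom(A',A^\vee)\otimes\QQ$. Restricting $L$ to an orbit shows that $\iota^\vee\psi$ is symmetric. Choose $\rho\in\Hom(A,A')\otimes\QQ$ with $\rho\iota=1$. Then
\[
\psi\rho+\rho^\vee\psi^\vee-\rho^\vee\iota^\vee\psi\rho
\]
is a symmetric extension of $\psi$ to $A$. So there are $k>0$ and $M\in\Pic(A)$ with $k\phi_L=\phi_{\alpha^*M}$ on $T_2$.

Let $p$ be a large prime, and choose $j$ with $p\mid 1+jk$. Then $L'=L\otimes\alpha^*M^j$ is invariant under $T_2[p]$, and $T_2[p]$ surjects onto $A'[p]$. Hence a central extension of $T_2[p]$ by $\CC^*$ acts on $\PP_Y(\OO\oplus L')$. Since $L'\approx L$, Lemma~\ref{l:theta} applies.
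\end{proof}

\begin{remark}
In general $L$ cannot be made $T_1$-invariant by twisting with a divisor. Let $E$ be an elliptic curve with a line bundle $M$ of degree $2$. Let $\Sigma$ be a two-dimensional torus with $\ab(\Sigma)=0$ carrying a line bundle $N$ with $c_1(N)^2=-2$. Embed $E[2]$ into $\Sigma[2]$ compatibly with the commutator pairings of $M$ and $N^2$. Then $M\boxtimes N^2$ descends to a line bundle $L$ on $Y=(E\times\Sigma)/E[2]$, which gives a fourfold of type (3) with $T_1=E$. The degree of $L$ on $E$ is $2$. All divisors on $Y$ come from $A(Y)=E/E[2]$, so their degrees on $E$ are divisible by $4$.
\end{remark}

\section{Fibrations over a surface}\label{s:surface}

In this section we treat the case $\dim Y=2$ and prove the main theorems. If $X$ is non-algebraic, then so is $Y$, because $\tau$ has a projective model.

\begin{lemma}\label{l:S}
Let $X$ be non-algebraic and admissible, with $\dim Y=2$. Then $Y=T_1$ is a torus $S$ with $\ab(S)=1$. Lemma~\ref{l:alg} applies with $Z=E=A(S)$ and with a flat principal bundle $P$ whose group $H$ is either diagonalizable or the product of a diagonalizable group and $\Ga$. The monodromy of $P$ along the fibers of $S\to E$ is Zariski dense in $H$.
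\end{lemma}

\begin{proof}
Since $A(Y)\ne0$, we have $\ab(Y)=1$. Every line bundle on $Y$ has degree $0$ on the fibers of the algebraic reduction, as otherwise $Y$ would carry a line bundle of positive square and be algebraic. In particular, all curves lie in these fibers. So $T_1$ acts transitively, and $Y=S=\CC^2/\Lambda$.

Let $C$ be the kernel of $S\to E$, and let $C_e$ be the fiber over $e$. By Lemma~\ref{l:orbit}, for general $y$ the bundles $V^y$ are given by one normalized representation $\rho$ of the lattice $\Lambda_C$ of $C$. Let $H$ be the Zariski closure of its image. It has the stated form because $\dim C=1$. Compose $\rho$ with a projection $\Lambda\to\Lambda_C$ to get a flat bundle $V'$ on $S$ and a connected flat principal $H$-bundle $P$. The bundles $V$ and $V'$ are isomorphic on a general $C_e$. A general rational section of $\alpha_*(V^\vee\otimes V')$ therefore gives $V\approx V'$.

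It remains to check that all meromorphic functions on the compactification of $P$ come from $E$. The equations of a proper subvariety give a non-zero subsheaf of the flat bundle associated with a finite-dimensional submodule of $\CC[H]$. This subsheaf has degree $0$ on a general $C_e$, so it is parallel there, by Lemma~\ref{l:hom} applied to its Pl\"ucker map. Hence it is given by a non-zero $H$-submodule of $\CC[H]$. Such a submodule contains a character, which is an invertible function. Thus no proper subvariety meets the part of $P$ over a general $e$. Apply this to the level sets of a meromorphic function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Suppose that $X=(P\times_E\VV)/H$. The bundle $P=(\CC^2\times H)/\Lambda$ is a commutative Lie group. Let $\Phi\subset P\times\Bir(\VV)^H$ consist of the pairs that induce the same map of $E$. The image of $\Phi$ in $\Bir(\VV)^H$ has finite index, and the kernel of this projection is a central Lie group with finitely many components. By Lemma~\ref{l:lift}, the group $\Phi$ is Jordan if and only if $\Bir(\VV)^H$ is. Also, $\Phi$ embeds into $P\times\Bim(X)$. This proves sufficiency.

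If $\Bim(X)$ is not Jordan, then $X$ has the above form by Proposition~\ref{p:adm} and Lemma~\ref{l:S}. By Lemma~\ref{l:alg}, the homomorphism $\Phi\to\Bim(X)$ has central kernel $H$, and its image contains $\BB$. So $\Phi$ is not Jordan, again by Lemma~\ref{l:lift}.
\end{proof}

Now let $\dim X=4$ in Lemma~\ref{l:S}, and view $\VV$ as a geometrically rational surface over $K=\CC(E)$. The group $\Bir_K(\VV)^H=\Bim(X)_\tau$ has unbounded finite subgroups. The next lemma is an equivariant version of results from \cite{PS18} and \cite{SV18}.

\begin{lemma}\label{l:prod}
The surface $\VV$ is $H$-equivariantly birational over $K$ to $\PP^1\times\PP^1$, where $H$ acts diagonally, and through a character on the first factor.
\end{lemma}

\begin{proof}
Conics over $K$ have points by Tsen's theorem. We also use the following fact. An automorphism of a conic of finite order greater than $2$, over a field containing $\CC$, has two rational fixed points distinguished by their multipliers. So it has the form $u\mapsto\zeta u$, and its centralizer is $\Gm$.

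Replace $H$ by its image in $\Bir_K(\VV)$. Finite subgroups of the plane Cremona group have abelian subgroups of bounded index and rank at most $2$ \cite[Theorem~5.3]{Se09}. So $\Bir_K(\VV)^H$ contains elements $z$ of arbitrarily large finite order. We first construct a non-trivial rational action of $\Gm$ that commutes with $H$. There is nothing to do if $H$ contains $\Gm$.

Suppose that $H=\Ga\times D$ with $D$ finite. Then $K(\VV)=K(u,w)$, where $\Ga$ translates $u$ and fixes $w$. By averaging we make $u$ invariant under $D$. The kernel of the action of $\Bir_K(\VV)^H$ on $K(w)$ is torsion-free. So we may assume that $z$ multiplies $w$ by a root of unity of large order. Then scaling $w$ commutes with $H$.

Suppose that $H$ is finite. By the equivariant minimal model program, we may assume that $H$ and $z$ act regularly on a del Pezzo surface or on a conic bundle over $\PP^1$. In the first case the degree is at least $6$, since $z$ has large order. This leaves finitely many geometric types, and Lemma~\ref{l:split} applies to the action of $\Aut(\VV)$ on anticanonical sections.

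In the second case we are done as soon as some element of $\Bir_K(\VV)^H$ of finite order greater than $2$ preserves every fiber. Indeed, the group $\Gm$ that it determines on the generic fiber commutes with $H$. So we may assume that $z$ acts on the base by $w\mapsto\zeta w$, with $\zeta$ of order greater than $7$. Then $H$ acts on the base through $\Gm$. Contract components of fibers until the conic bundle is relatively minimal for $H$ over $K$, and let $\Delta$ be its geometric discriminant set.

Choose a faithful representation $R$ of $H$, and twist $\VV$ by the $H$-extension $K(R)/K(R)^H$. The twist is a relatively minimal conic bundle over $K(R)^H$, and $\Bir_K(\VV)^H$ acts on it birationally. Therefore the elements that preserve the fibration preserve $\Delta$. If $|\Delta|\ge8$, then all elements preserve the fibration by \cite[Theorem~1.6]{Is96}. Hence a fixed power of each of them preserves every fiber, and we are done.

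If $|\Delta|\le7$, then $\Delta\subset\{0,\infty\}$, since $\Delta$ is $z$-invariant. Geometrically $\VV$ is then a Hirzebruch surface blown up in at most one point over each of $0$ and $\infty$, so it is toric compatibly with the fibration. Hence the linear algebraic group of its automorphisms that preserve the fibration and fix $0$ and $\infty$ surjects onto $\Gm$. Since $H$ is finite, so does the centralizer of $H$ in this group. A maximal $K$-torus of this centralizer therefore contains $\Gm$.

Now take the action of $\Gm$ faithful, and regularize $H\times\Gm$ on a projective model. The field of $\Gm$-invariants is $K(w)$, and any function of weight $1$ generates $K(\VV)$ over it. Such a function is a ratio of sections from two weight spaces of a linearized ample line bundle. Each of these spaces contains an $H$-eigenvector. The ratio $u$ of these eigenvectors has weight $1$ and is $H$-semi-invariant, and $K(\VV)=K(u,w)$.
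\end{proof}

\begin{proposition}\label{p:four}
A non-algebraic admissible fourfold with $\dim Y=2$ is bimeromorphic to a fourfold of type \textup{(2)}. Every fourfold of type \textup{(2)} satisfies \textup{(A)} and \textup{(B)}, and its group of bimeromorphic selfmaps is not Jordan.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:prod}, the fourfold $X$ is bimeromorphic to $\PP_S(\OO\oplus L)\times_SW$. Here $L$ is flat, and $W$ is the twist by $P$ of $\PP^1_K$ with some action of $H$. We must show that $W$ is bimeromorphic to a flat bundle.

If $H$ fixes a $K$-point, the action comes from a two-dimensional representation. All $K$-representations of $H$ come from complex ones, so $W$ is flat. Otherwise the image of $H$ contains neither $\Ga$ nor an element of finite order greater than $2$, so it is $\ZZ/2$ or $(\ZZ/2)^2$. In the anticanonical embedding, $W$ is given by
\[
f_0x_0^2+f_1x_1^2+f_2x_2^2=0,\qquad f_i\in K^*,
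\]
where $H$ acts on $x_i$ by a character $\chi_i$ with $\chi_i^2=1$. For $(\ZZ/2)^2$ the three characters are distinct. For $\ZZ/2$ we have $\chi_0\ne\chi_1=\chi_2$. In that case we may assume that $f_0=f_1$, since non-degenerate binary forms over $K$ represent all elements of $K^*$.

Call $e\in E$ \emph{good} if some smooth model of $X$ over $S$ has a prime divisor $D$ dominating $C_e$ that has multiplicity one in the pullback of $C_e$ and has irreducible general fiber over $C_e$. All but finitely many points are good. The set of good points is invariant under $\Gamma$, whose image in $E$ is infinite. So all points are good.

Suppose that the orders of $f_0,f_1,f_2$ at some $e$ do not all have the same parity. Near $C_e$, the threefold $W$ then has a smooth model $x_i^2+x_j^2+vx_k^2=0$, where $v$ is a local coordinate at $e$ and $\chi_i\ne\chi_j$. By Lemma~\ref{l:S}, the monodromy along $C_e$ interchanges the two lines of the degenerate fibers. On the other hand, at a general point of $D$ the map to $W$ is holomorphic and the map to $S$ is a submersion. So this point does not go to a node of a fiber. Thus a general fiber of $D\to C_e$ singles out one of the two lines, a contradiction.

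Hence the functions $f_i/f_0$ have even divisors. Their square roots are meromorphic on $\CC^2$, and $\Lambda$ multiplies them by signs. The substitution $x_i'=\sqrt{f_i/f_0}\,x_i$ identifies $W$ bimeromorphically with a flat bundle with fiber $\sum x_i'^2=0$.

Conversely, a fourfold of type (2) is the flat $\PP^1\times\PP^1$-bundle given by a homomorphism $\Lambda\to\CC^*\times\PGL_2(\CC)$. The groups $\CC^*$ and $\CC^2$ act on it, which gives (A) and (B). An abelian subgroup of $\PGL_2(\CC)$ lies in a copy of $\CC^*$, $\CC$, or $(\ZZ/2)^2$. So for odd $p$ the homomorphism extends to $\frac1p\Lambda$. This gives an action of $S[p]$ that commutes with $\CC^*$, and Lemma~\ref{l:theta} applies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:list}]
By Proposition~\ref{p:adm}, either side of the equivalence in Theorem~\ref{thm:main} implies that $X$ is admissible. If $\ab(X)\le1$, both sides then hold by Proposition~\ref{p:a1}.

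Let $X$ be non-algebraic and admissible, with $\dim X\le4$. Then $2\le\dim Y<\dim X$. So either the fibers of $\tau$ are curves, or $\dim X=4$ and $\dim Y=2$. Both sides hold by Propositions~\ref{p:curves} and~\ref{p:four}. This proves Theorem~\ref{thm:main}.

The same propositions show that the manifolds of types (1)--(3) have non-Jordan groups of bimeromorphic selfmaps, and that the admissible fourfolds are of type (2) or (3). An admissible threefold is bimeromorphic to $\PP_S(\OO\oplus L)$, with $S$ as in Lemma~\ref{l:S} and $L$ as in Proposition~\ref{p:curves}. Then $L$ has the same restriction of degree $0$ to all fibers of $S\to E$. So $L$ differs from an element of $\Pic^0(S)$ by a pullback from $E$, and the threefold is of type (1).
\end{proof}

\begin{thebibliography}{Seg68}
\bibitem[BZ19]{BZ19} T.~Bandman, Yu.~Zarhin, \emph{Bimeromorphic automorphisms groups of certain conic bundles}, arXiv:1910.05849.
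\bibitem[BZ21]{BZ21} T.~Bandman, Yu.~Zarhin, \emph{Automorphism groups of $\PP^1$-bundles over a non-uniruled base}, arXiv:2103.07015.
\bibitem[BL83]{BL83} H.~Bass, A.~Lubotzky, \emph{Automorphisms of groups and of schemes of finite type}, Israel J. Math. 44 (1983).
\bibitem[Bi21]{Bi21} C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. 193 (2021).
\bibitem[Bo04]{Bo04} S.~Boucksom, \emph{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 37 (2004).
\bibitem[CH24]{CH24} B.~Claudon, A.~H\"oring, \emph{Projectivity criteria for K\"ahler morphisms}, arXiv:2404.13927.
\bibitem[De90]{De90} P.~Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift II, 1990.
\bibitem[DM82]{DM82} P.~Deligne, J.~Milne, \emph{Tannakian categories}, Lecture Notes in Math. 900, 1982.
\bibitem[FF79]{FF79} G.~Fischer, O.~Forster, \emph{Ein Endlichkeitssatz f\"ur Hyperfl\"achen auf kompakten komplexen R\"aumen}, J. Reine Angew. Math. 306 (1979).
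\bibitem[Fu78]{Fu78} A.~Fujiki, \emph{On automorphism groups of compact K\"ahler manifolds}, Invent. Math. 44 (1978).
\bibitem[Fu83]{Fu83} A.~Fujiki, \emph{On the structure of compact complex manifolds in $\mathscr C$}, Adv. Stud. Pure Math. 1, 1983.
\bibitem[Go21]{Go21} A.~Golota, \emph{Jordan property for groups of bimeromorphic automorphisms of compact K\"ahler threefolds}, arXiv:2112.02673.
\bibitem[Ha88]{Ha88} M.~Hanamura, \emph{Structure of birational automorphism groups, I: non-uniruled varieties}, Invent. Math. 93 (1988).
\bibitem[Is96]{Is96} V.~Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys 51 (1996).
\bibitem[Ma59]{Ma59} Y.~Matsushima, \emph{Fibr\'es holomorphes sur un tore complexe}, Nagoya Math. J. 14 (1959).
\bibitem[Mo59]{Mo59} A.~Morimoto, \emph{Sur la classification des espaces fibr\'es vectoriels holomorphes sur un tore complexe admettant des connexions holomorphes}, Nagoya Math. J. 15 (1959).
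\bibitem[Ou25]{Ou25} W.~Ou, \emph{A characterization of uniruled compact K\"ahler manifolds}, arXiv:2501.18088.
\bibitem[PiSc]{PiSc} A.~Pillay, T.~Scanlon, \emph{Meromorphic groups}, Trans. Amer. Math. Soc. 355 (2003); arXiv:math/0005023.
\bibitem[Po11]{Po11} V.~Popov, \emph{On the Makar-Limanov, Derksen invariants, and finite automorphism groups of algebraic varieties}, CRM Proc. Lecture Notes 54, 2011.
\bibitem[PS14]{PS14} Yu.~Prokhorov, C.~Shramov, \emph{Jordan property for groups of birational selfmaps}, Compos. Math. 150 (2014).
\bibitem[PS16]{PS16} Yu.~Prokhorov, C.~Shramov, \emph{Jordan property for Cremona groups}, Amer. J. Math. 138 (2016).
\bibitem[PS18]{PS18} Yu.~Prokhorov, C.~Shramov, \emph{Finite groups of birational selfmaps of threefolds}, Math. Res. Lett. 25 (2018).
\bibitem[PS20]{PS20} Yu.~Prokhorov, C.~Shramov, \emph{Finite groups of bimeromorphic selfmaps of uniruled K\"ahler threefolds}, Izv. Math. 84 (2020); arXiv:1910.12334.
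\bibitem[PS21]{PS21} Yu.~Prokhorov, C.~Shramov, \emph{Finite groups of bimeromorphic selfmaps of non-uniruled K\"ahler threefolds}, arXiv:2110.05825.
\bibitem[Seg68]{Seg68} G.~Segal, \emph{The representation ring of a compact Lie group}, Publ. Math. IH\'ES 34 (1968).
\bibitem[Se97]{Se97} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.
\bibitem[Se09]{Se09} J.-P.~Serre, \emph{A Minkowski-style bound for the orders of the finite subgroups of the Cremona group of rank 2 over an arbitrary field}, Mosc. Math. J. 9 (2009).
\bibitem[Sh19]{Sh19} C.~Shramov, \emph{Fiberwise bimeromorphic maps of conic bundles}, arXiv:1908.00750.
\bibitem[SV18]{SV18} C.~Shramov, V.~Vologodsky, \emph{Automorphisms of pointless surfaces}, arXiv:1807.06477.
\bibitem[Za14]{Za14} Yu.~Zarhin, \emph{Theta groups and products of abelian and rational varieties}, Proc. Edinb. Math. Soc. 57 (2014).
\bibitem[Za19]{Za19} Yu.~Zarhin, \emph{Complex tori, theta groups and their Jordan properties}, arXiv:1902.06184.
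\end{thebibliography}
\end{document}
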